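\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\newcommand{\dv}{\operatorname{div}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bU}{\mathbf{U}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cR}{\mathcal{R}}

\begin{document}

\title{\bf Global Spherically Symmetric Flows Including the Center for a Gas with Temperature-Dependent Viscosity and Large Initial Data}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove the global existence and uniqueness of spherically symmetric classical solutions to the compressible Navier--Stokes equations with viscous heating and without heat conduction, in a ball of $\mathbb{R}^n$ ($n\ge2$) and in the whole space ($n\ge3$). The initial data are arbitrarily large and the adiabatic exponent $\gamma>1$ is arbitrary. The bulk viscosity vanishes, and the shear viscosity is a function of the temperature alone, bounded below by a multiple of $\theta^{\gamma/(\gamma-1)}$. This covers the three-dimensional monatomic gas with the Coulomb viscosity $\mu=\mu_0\theta^{5/2}$, for which neither implosion nor cavitation can therefore occur at the center. The key points are a bound on the strain rate along every particle path, a total variation estimate for the velocity, and a proof that this variation does not concentrate.
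\end{abstract}

\section{Introduction}

This paper deals with large spherically symmetric motions of a viscous ideal gas in a domain $\Omega$ that contains the center of symmetry. Either $\Omega$ is the unit ball $B_1\subset\mathbb{R}^n$ with $n\ge2$, or $\Omega=\mathbb{R}^n$ with $n\geq3$. In the Eulerian variables $(t,\xi)$, the density $\rho$, velocity $\bu$ and temperature $\theta$ satisfy
\begin{equation}\label{NS}
\begin{aligned}
\rho_t+\dv(\rho\bu)&=0,\\
(\rho\bu)_t+\dv(\rho\bu\otimes\bu)+\nabla P&=\dv\mathbf S,\\
c_v\big[(\rho\theta)_t+\dv(\rho\theta\bu)\big]+P\dv\bu&=\mathbf S:\nabla\bu .
\end{aligned}
\end{equation}
We normalize the gas constant to one and adopt Stokes' hypothesis of zero bulk viscosity:
\begin{equation}\label{law}
P=\rho\theta,\qquad c_v=\frac1{\gamma-1},\qquad
\mathbf S=\mu(\theta)\Big(\nabla\bu+\nabla\bu^{T}-\frac2n\dv\bu\,\mathbf I\Big).
\end{equation}
The viscosity $\mu\in C^\infty(0,\infty)$ is assumed to satisfy, for some positive constants $\mu_*$ and $\Lambda$,
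\begin{equation}\label{mu}
\mu(\theta)\ge\mu_*\theta^{\frac{\gamma}{\gamma-1}},\qquad 0\le\theta\mu'(\theta)\le\Lambda\mu(\theta)\qquad\text{for all }\theta>0 .
\end{equation}
The main example comes from kinetic theory. For a monatomic gas the Chapman--Enskog expansion gives $\gamma=\frac53$ and zero bulk viscosity \cite{CC}. For Coulomb interactions, with the Coulomb logarithm held constant, it gives the viscosity $\mu=\mu_0\theta^{5/2}$ of a fully ionized plasma \cite{Br}. Here $\frac52=\frac{\gamma}{\gamma-1}$, so \eqref{mu} holds.

We prescribe
\begin{equation}\label{data}
(\rho,\bu,\theta)|_{t=0}=(\rho_0,\bu_0,\theta_0),\qquad
\begin{cases}
\bu|_{\partial\Omega}=0&\text{if }\Omega=B_1,\\
(\rho,\bu,\theta)\to(1,0,1)\ \text{ as }|\xi|\to\infty&\text{if }\Omega=\mathbb{R}^n .
\end{cases}
\end{equation}

In a spherically symmetric flow, $\rho$ and $\theta$ depend only on $t$ and $r=|\xi|$, and $\bu=u(t,r)\xi/r$. Put
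\[
v=\frac1\rho,\qquad b=\frac ur,\qquad w=u_r-\frac ur,\qquad \nu=\nu(\theta)=\frac{2(n-1)}n\,\mu(\theta).
\]
Then $\nabla\bu=b\,\mathbf I+w\,\xi\otimes\xi/r^2$ and $\mathbf S:\nabla\bu=\nu w^2$, and the radial component of $\dv\mathbf S$ is $(\nu w)_r+n\nu w/r$. We pass to the Lagrangian mass coordinate
\[
x=\int_0^r\rho(t,y)\,y^{n-1}dy\in[0,M],
\]
where $M=\infty$ if $\Omega=\mathbb{R}^n$. In the variables $(t,x)$ we have
\begin{equation}\label{kin}
r^n=n\int_0^xv\,dy,\qquad r_t=br,\qquad b_x=\frac{vw}{r^n},
\end{equation}
and \eqref{NS} becomes
\begin{equation}\label{L}
\begin{aligned}
v_t&=(nb+w)v,\\
ru_t&=\big(r^n(\nu w-P)\big)_x+n\theta,\\
c_v\theta_t+Pv_t&=v\nu w^2 .
\end{aligned}
\end{equation}
In particular, the total energy $E=c_v\theta+\frac12u^2$ satisfies
\begin{equation}\label{E}
E_t=\big(r^nb(\nu w-P)\big)_x .
\end{equation}

We now recall the results closest to ours. For constant viscosity, the one-dimensional large-data theory goes back to Kazhikhov and Shelukhin \cite{KS}; see Li \cite{Li} for the case without heat conduction. Jiang \cite{Ji} treated spherically symmetric flows outside a ball. Liao, Wang and Zhao \cite{LWZ} obtained global existence and large-time behavior in that geometry for a radiative and reactive gas, and proposed the temperature dependence of the viscosity as the next problem. In both papers the inner wall, which keeps $r\geq1$, is essential.

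When the center belongs to the domain, large weak solutions were constructed by Hoff and Jenssen \cite{HJ} and by Chen, Huang and Zhu \cite{CHZ}, with a possible vacuum region around the center. Classical solutions can break down there. Merle, Rapha\"el, Rodnianski and Szeftel \cite{MRRS} constructed imploding isentropic flows with constant viscosity. Their result was extended to diatomic and monatomic gases in \cite{BCG,SWWZ}, to weakly density-dependent viscosity in \cite{CLZ}, and to the full system with constant coefficients by Gu and Huang \cite{GH2}. Global regularity up to the center is known for several classes of barotropic flows with density-dependent viscosity; see \cite{CZZ,FHL,HM,LW} and their references. The non-isentropic result \cite{GH1} concerns a model in which the entropy is transported, so that viscous heating is absent.

For temperature-dependent viscosity, the large-data results for gases that we know from the literature are one-dimensional or exclude the center. They also need a small parameter that depends on the data: $\gamma-1$ in \cite{LYZZ,WW}, the viscosity exponent in \cite{WZh,WZ}, or the inverse far-field temperature in \cite{hot}. {\it It is therefore natural to ask whether a viscosity law given by kinetic theory can keep all spherically symmetric flows regular, the center included.}

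Our main result answers this question for the laws \eqref{mu}. The class of classical solutions is specified at the beginning of Section 2.

\begin{theorem}\label{main}
Suppose that
\begin{itemize}
\item $\gamma>1$ and $\mu$ satisfies \eqref{mu};
\item the initial data are spherically symmetric and, for some $\sigma\in(0,1)$,
\[
\rho_0,\theta_0\in C^{1+\sigma}(\overline\Omega),\qquad \bu_0\in C^{2+\sigma}(\overline\Omega),\qquad \inf\rho_0>0,\qquad\inf\theta_0>0;
\]
\item either $\Omega=B_1$, $n\ge2$, and the data satisfy $\bu=0$ and $\dv\mathbf S=\nabla P$ on $\partial\Omega$; or $\Omega=\mathbb{R}^n$, $n\ge3$, and $(\rho_0-1,\bu_0,\theta_0-1)\in H^1(\mathbb{R}^n)$.
\end{itemize}
Then \eqref{NS}, \eqref{law}, \eqref{data} has a unique global classical solution. It is spherically symmetric, and for every $T<\infty$ there is a constant $C_T$ such that
\[
C_T^{-1}\le\rho\le C_T,\qquad C_T^{-1}\le\theta\le C_T,\qquad|\nabla\bu|\le C_T\qquad\text{on }[0,T]\times\overline\Omega .
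\]
Moreover, along every particle path,
\begin{equation}\label{strain}
\int_0^\infty w^2(t,x)\,dt\le\frac{n}{2(n-1)\mu_*}\,\sup_\Omega\rho_0\theta_0^{-c_v}.
\end{equation}
\end{theorem}

\begin{remark}
Besides $\mu=\mu_0\theta^{\gamma/(\gamma-1)}$, the theorem covers $\mu=\mu_0\theta^{a_0}+\mu_1\theta^{a_1}$ whenever $\mu_0,\mu_1>0$ and $0\le a_0\le\frac\gamma{\gamma-1}\le a_1$. No coefficient has to be small or large. To our knowledge, this is the first global regularity theorem for arbitrary spherically symmetric non-vacuum data in a three-dimensional domain containing the center in which the viscosity does not depend on the density.
\end{remark}

\begin{remark}
Unlike \cite{LWZ}, we include no heat conduction, radiation or reaction. The constants $C_T$ depend on $T$, and we make no claim about convergence as $t\to\infty$. Both the absence of heat conduction and Stokes' hypothesis are used in an essential way.
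\end{remark}

There are two main difficulties. At the center, the energy gives too little control of the density, and neither Kazhikhov's representation of $v$ nor a Bresch--Desjardins entropy is available. Away from the center, differentiating $\mu(\theta)$ in time produces a term that is quartic in the stress, has the bad sign, and is critical for the parabolic scaling. We overcome them as follows.
\begin{itemize}
\item[(i)] The positive quantity $\rho\theta^{-c_v}$ decreases along particle paths at the rate $\theta^{-1-c_v}\mathbf S:\nabla\bu$. By \eqref{mu}, each particle can therefore undergo only a finite amount of squared strain rate. This gives $v^{\pm1}\le C_\epsilon x^{-\epsilon}$ for every $\epsilon>0$.

\item[(ii)] We correct the radial stress by the mean \emph{total} energy density of the enclosed ball. The correction obeys an ordinary differential equation along each particle path, and the corrected stress $\Sigma$ solves a scalar parabolic equation. Kato's inequality \cite{Ka} then bounds the total variation of $u/r$, with no upper bound on the viscosity. The function $\Sigma$ plays the role of the effective viscous flux in Hoff's work \cite{Ho}.

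\item[(iii)] We show that near a possible blow-up time this variation is locally small compared with $\sqrt\theta$ (Lemma \ref{noconc}). Near a particle whose temperature diverges this is easy. At any other particle the stress is square integrable in time, and we prove that this excludes concentration.

\item[(iv)] The temperature is governed by the time integral of the squared stress. This relation is familiar from the work of Dafermos and Hsiao \cite{DH} and Tzavaras \cite{Tz} on adiabatic shearing. Together with (iii) and a Hardy inequality in time, it lets us absorb the quartic term in a weighted estimate for $\Sigma_x$.

\item[(v)] That estimate makes the corrected stress vanish at the center like a power of $x$. A Gronwall argument for the oscillation of $\log P$ then removes the loss $x^{-\epsilon}$.
\end{itemize}

Section 2 contains the local theory and the basic estimates. Section 3 treats the variation of the velocity, and Section 4 the weighted estimate. Section 5 completes the proof in the ball, and Section 6 treats the whole space.

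\bigbreak
\noindent{\bf Notations:}\quad From Lemma \ref{ent} on, $T$ is the maximal existence time, and we assume $T<\infty$ in order to reach a contradiction. Constants $C$ do not depend on $t\in[0,T)$ or on $x$. They may depend on the coefficients, the data, $T$, and the solution on a fixed interval $[0,t_1]$ with $t_1<T$. For nonnegative functions of $(t,x)$ we write
\[
\phi\lesssim\psi\quad\text{if, for every }\epsilon>0,\quad \phi\le C_\epsilon\max\{1,x^{-\epsilon}\}\,\psi ,
\]
and $\phi\simeq\psi$ if $\phi\lesssim\psi\lesssim\phi$. These relations are preserved by sums, products, positive powers and integration in time. The letter $\nu$ without an argument always means $\nu(\theta)$.

\section{Basic estimates}

Let $\boldsymbol\Xi(t,\xi)$ be the flow of $\bu$, and set $\bU=\bu\circ\boldsymbol\Xi$ and $\by=(\nabla\boldsymbol\Xi,\rho\circ\boldsymbol\Xi,\theta\circ\boldsymbol\Xi)$. We call a solution \emph{classical} if, on compact time intervals,
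\[
\bU\in C^{1+\sigma/2,\,2+\sigma},\qquad \by,\nabla\by\in C^{\sigma/2,\,\sigma},\qquad \inf\rho>0,\qquad\inf\theta>0 .
\]
All H\"older norms include the supremum norm. If $\Omega=\mathbb{R}^n$, we also require $\bU\in L^2_tH^2\cap H^1_tL^2$ and $\rho-1,\theta-1\in C_tH^1$.

\begin{lemma}[Local existence and continuation]\label{local}
Under the assumptions of Theorem \ref{main} there is a unique classical solution on a maximal interval $[0,T)$, and it is spherically symmetric. If $T<\infty$, then
\begin{equation}\label{crit}
\sup_{t<T}\big\|(\rho,\rho^{-1},\theta,\theta^{-1})\big\|_{L^\infty}+\int_0^T\|\nabla\bu\|_{L^\infty}^2\,dt=\infty .
\end{equation}
\end{lemma}

\begin{proof}
The argument is the usual one in material coordinates (cf.\ \cite{Ta}). The system takes the form
\begin{equation}\label{mat}
\by_t=\Phi(\by,\nabla\bU),\qquad \bU_t-\mathcal A(\by)\nabla^2\bU=\mathcal B(\by,\nabla\bU)\nabla\by .
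\end{equation}
The coefficients are smooth, $\Phi$ is at most quadratic in $\nabla\bU$, and $\mathcal B$ is affine in $\nabla\bU$. The operator $\mathcal A\nabla^2$ is the principal part of $\rho^{-1}\mu\,(\Delta+\frac{n-2}n\nabla\dv)$ in these coordinates, so it is strongly elliptic.

We use two results on the Dirichlet or Cauchy problem for $\bU_t-\mathcal A\nabla^2\bU=\mathbf h$ with compatible data. If $\mathcal A\in C^{\sigma/2,\sigma}$, the problem is uniquely solvable and \cite{So}
\begin{equation}\label{Sch}
\|\bU\|_{C^{1+\sigma/2,2+\sigma}}\le C\big(\|\mathbf h\|_{C^{\sigma/2,\sigma}}+\|\bu_0\|_{C^{2+\sigma}}\big).
\end{equation}
If $\mathcal A$ is uniformly continuous, with a limit at spatial infinity when $\Omega=\mathbb{R}^n$, then for $1<p,m<\infty$ \cite{DHP}
\begin{equation}\label{MR}
\|\bU_t\|_{L^p_tL^m}+\|\bU\|_{L^p_tW^{2,m}}\le C\big(\|\mathbf h\|_{L^p_tL^m}+\|\bu_0\|_{B^{2-2/p}_{m,p}}\big).
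\end{equation}
Our $\bu_0$ belongs to $H^1$ and, by interpolation, to $W^{2,m}$ for all large $m$.

Given $\bU$, solve the first equation in \eqref{mat} for $\by$, and then the linear problem with coefficient $\mathcal A(\by)$ and right side $\mathcal B(\by,\nabla\bU)\nabla\by$. For two inputs with the same initial value, the differences of $\by$, $\nabla\by$ and $\nabla\bU$ in $C^{\sigma/2,\sigma}$ gain a positive power of the length of the time interval. Thus \eqref{Sch}, together with \eqref{MR} for $p=m=2$ in the whole space, gives a contraction. Its time of existence depends only on the norms and lower bounds of the data. Symmetry follows from uniqueness.

Suppose that $T<\infty$ and that \eqref{crit} fails, and put $K(t)=1+\|\nabla\bU\|_{L^\infty}\in L^2(0,T)$. Then $\by$ stays in a compact set of admissible values and $\by_t\in L^1_tL^\infty$. Hence $\mathcal A(\by)$ is uniformly continuous up to $t=T$. Let $m=2$ or let $m$ be large. Differentiating the first equation in \eqref{mat}, and using Gronwall's inequality and then \eqref{MR} with $p=2$, we get
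\[
\|\nabla\by(t)\|_{L^m}^2\le C+C\int_0^t\|\nabla^2\bU\|_{L^m}^2\,ds\le C+C\int_0^tK^2\|\nabla\by\|_{L^m}^2\,ds .
\]
So $\nabla\by$ and $\bU$ are bounded in $L^m$ up to $T$, and $m=2$ gives the $H^1$ bounds. Next take $p=m$ large in \eqref{MR} and use $\|\nabla\bU\|_{L^\infty}\le\delta\|\bU\|_{W^{2,m}}+C_\delta\|\bU\|_{L^m}$. By embedding, $\nabla\bU$ is bounded in $C^{\sigma/2,\sigma}$, and hence so is $\by$.

Finally, let $\mathcal N(t)$ be the norm on the left of \eqref{Sch} over $[0,t]$. The equation for $\nabla\by$ bounds its $C^{\sigma/2,\sigma}$ norm over $[0,t]$ by $C+C\|\mathcal N\|_{L^2(0,t)}$. Then \eqref{Sch} gives $\mathcal N^2(t)\le C+C\int_0^t\mathcal N^2ds$. Thus $\mathcal N$ is bounded and the solution extends past $T$, which is impossible.
\end{proof}

Our first estimate concerns the entropy variable
\[
A=\theta v^{\gamma-1}=Pv^\gamma .
\]

\begin{lemma}\label{ent}
The function $A$ is nondecreasing in $t$, and for all $x$
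\begin{equation}\label{w2}
A\ge C^{-1},\qquad \frac P\nu\le C,\qquad \int_0^Tw^2(t,x)\,dt\le\frac{n}{2(n-1)\mu_*}\sup_\Omega\rho_0\theta_0^{-c_v}.
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{L} and $A^{c_v}=\theta^{c_v}v$,
\begin{equation}\label{At}
c_v\frac{A_t}A=\frac{\nu w^2}P,\qquad\text{that is,}\qquad \big(A^{-c_v}\big)_t=-\frac{\nu}{\theta^{1+c_v}}\,w^2 .
\end{equation}
Since $1+c_v=\frac\gamma{\gamma-1}$, the bound on $w$ follows from \eqref{mu} and $A^{-c_v}>0$. Also $P/\nu\le C\theta^{-c_v}v^{-1}=CA^{-c_v}\le C$.
\end{proof}

\begin{lemma}\label{geo}
Let $\bar v=r^n/(nx)$. For $0<y<x$ and every $\epsilon>0$,
\begin{gather}
C^{-1}\le\frac v{\bar v}\le C,\qquad |b_x|\le\frac{C|w|}x,\qquad \|b(\cdot,x)-b(\cdot,y)\|_{L^2(0,T)}\le C\log\frac xy,\label{g1}\\
\Big|\log\frac{v(t,x)}{v(t,y)}\Big|\le C_\epsilon+\epsilon\log\frac xy .\label{g2}
\end{gather}
\end{lemma}

\begin{proof}
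We have $(\log\bar v)_t=nb$ and $(\log(v/\bar v))_t=w$. So \eqref{g1} follows from \eqref{w2}, \eqref{kin} and Minkowski's inequality. Consequently $\log(\bar v(t,x)/\bar v(t,y))$ varies by at most $C\sqrt{T-t_1}\,\log(x/y)$ on $[t_1,T)$, with $C$ independent of $t_1$. It is bounded on $[0,t_1]$. Taking $t_1$ close to $T$ gives \eqref{g2}.
\end{proof}

\emph{From here to the end of Section 5 we take $\Omega=B_1$.} Then $b(t,M)=0$ and $\bar v(t,M)$ is constant, so Lemma \ref{geo} yields
\begin{equation}\label{sim1}
\|b(\cdot,x)\|_{L^2(0,T)}\lesssim1,\qquad v\simeq1,\qquad r^n\simeq x,\qquad \theta\simeq P\simeq A .
\end{equation}
Set $N=\nu(A)$ and $H=AN$. Both are nondecreasing in $t$. By \eqref{mu} we have $\nu\simeq N$ and $NA_t\le H_t\le(1+\Lambda)NA_t$. Together with \eqref{At}, this gives
\begin{equation}\label{sim2}
A\le CA^{1+c_v}\le CN,\qquad A_t\simeq Nw^2,\qquad H\simeq1+\int_0^t(\nu w)^2ds .
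\end{equation}

We now introduce the corrected stress
\begin{equation}\label{defs}
Q=\frac{n(\gamma-1)}{r^n}\int_0^xE\,dy,\qquad G=\nu w-P+Q,\qquad\Sigma=r^nG,
\end{equation}
and split $b_x$ accordingly:
\begin{equation}\label{split}
b_x=q+g,\qquad q=k\Sigma,\qquad k=\frac v{r^{2n}\nu},\qquad g=\frac v{r^n}\,\frac{P-Q}\nu .
\end{equation}
We also write $\cR=A_t/A+|b|+|w|$. The logarithmic time derivatives of $r$, $v$, $\theta$, $P$, $\nu$ and $k$ are all bounded by $C\cR$.

\begin{lemma}\label{eqn}
The corrected stress satisfies
\begin{equation}\label{q}
q_t=\big(r^{-2}\Sigma_x\big)_x+f,\qquad \Sigma_x(t,M)=0,
\end{equation}
where
\begin{equation}\label{f1}
|f|\le\frac Cx\Big(\frac{P+Q}\nu\,\cR+|b||w|\Big).
\end{equation}
Moreover,
\begin{equation}\label{f2}
|g|+\int_0^T|f|\,dt\lesssim\frac1x .
\end{equation}
\end{lemma}

\begin{proof}
Since $(r^nQ)_x=n\theta+\frac{n(\gamma-1)}2u^2$ and $u_t=r(b_t+b^2)$, the momentum equation reads
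\begin{equation}\label{Sx}
\Sigma_x=ru_t+\frac{n(\gamma-1)}2u^2=r^2(b_t+\beta b^2),\qquad\beta=1+\frac{n(\gamma-1)}2 .
\end{equation}
This gives \eqref{q} with $f=-g_t-2\beta bb_x$. Integration of \eqref{E} over $(0,x)$ gives
\begin{equation}\label{Qt}
(r^nQ)_t=n(\gamma-1)\,r^nb\,(\nu w-P).
\end{equation}
Hence $|Q_t|\le C|b|(P+Q+\nu|w|)$. As $v/r^n\le C/x$, we obtain \eqref{f1}.

Integrating \eqref{Qt} in time, and using the Cauchy--Schwarz inequality with \eqref{sim1} and \eqref{sim2}, we find $P+Q\lesssim\sqrt H$. Therefore
\[
\frac{P+Q}\nu\lesssim\sqrt{\frac AN}\le CA^{-c_v/2}.
\]
Now \eqref{f2} follows from $\int_0^TA^{-1-c_v/2}A_t\,dt\le C$ and the $L^2(0,T)$ bounds on $b$ and $w$.
\end{proof}

The computations below are justified by two facts, valid on each interval $[0,t]$ with $t<T$. First, away from $x=0$, \eqref{q} is a linear parabolic equation for $\Sigma$ with $C^1$ leading coefficients, bounded source and $C^1$ initial value. So $\Sigma_t$ and $\Sigma_{xx}$ are square integrable there, up to $x=M$. Second, \eqref{Sx} shows that
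\begin{equation}\label{zero}
\Sigma_x=O(r),\qquad\Sigma=O(rx)\qquad\text{as }x\to0 .
\end{equation}
We always integrate over $x>x_1$ and let $x_1\to0$. By \eqref{zero}, no boundary term remains at the center.

\section{Bounds on the variation of the velocity}

Multiply \eqref{q} by $\Sigma/\sqrt{\Sigma^2+\delta^2}$ and let $\delta\to0$. Since $q$ and $\Sigma$ have the same sign, we obtain Kato's inequality
\begin{equation}\label{Kato}
|q|_t\le\big(r^{-2}|\Sigma|_x\big)_x+|f| ,
\end{equation}
with zero flux at $x=M$. Note that it requires no bound on $k$.

\begin{lemma}\label{TV}
We have
\begin{equation}\label{tv}
\int_x^M|q(t,y)|\,dy\lesssim1,\qquad \int_0^T|G(t,x)|\,dt\lesssim x^{2/n}.
\end{equation}
\end{lemma}

\begin{proof}
Fix $x_0$ and test \eqref{Kato} with $\psi=\min\{x,x_0\}$:
\begin{equation}\label{tvpsi}
\int_0^M\psi|q(t)|\,dx+\int_0^t\!\!\int_0^M\psi'r^{-2}|\Sigma|_x\,dxds\le\int_0^M\psi\Big(|q(0)|+\int_0^T|f|\,ds\Big)dx .
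\end{equation}
By \eqref{f2} and $|q(0)|\le C/x$, the right side is at most $C_\epsilon x_0^{1-\epsilon}$. The function $r^{-2}$ decreases in $x$, and $r^{-2}\Sigma\to0$ at the center. Hence
\[
\int_0^{x_0}r^{-2}|\Sigma|_x\,dx\ge\big(r^{-2}|\Sigma|\big)(s,x_0).
\]
Both estimates follow, because $r^n\simeq x$.
\end{proof}

It is convenient to set
\[
F=\frac\Sigma x,\qquad W=1+\int_0^tF^2ds .
\]
Then $|F|\simeq|G|$, and
\begin{equation}\label{qF}
q\Sigma=xqF\simeq\frac{F^2}N .
\end{equation}

\begin{corollary}\label{cor}
We have
\begin{gather}
|b|\lesssim1,\qquad Q\lesssim1,\qquad \int_0^Mx^{-p}A\,dx\le C_p\quad\text{for every }p<1,\label{c1}\\
W\simeq AN,\qquad A_t\lesssim\frac{F^2}N+A,\qquad\cR\lesssim1+\frac{F^2}W .\label{c2}
\end{gather}
\end{corollary}

\begin{proof}
The bound on $b$ follows from \eqref{split}, \eqref{f2} and \eqref{tv}. Equation \eqref{Qt} can be rewritten as
\[
(r^{n\gamma}Q)_t=n(\gamma-1)\,r^{n\gamma}\,b\,G,
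\]
so \eqref{tv} gives $Q\lesssim1$. Thus $\int_0^x\theta\,dy\lesssim x$, and summation over dyadic intervals completes the proof of \eqref{c1}.

Now $|G-\nu w|\lesssim A$. By \eqref{sim2}, $W\lesssim H+A^2$ and $H\lesssim W+A^2$. Since $A^2\le CH^{2/(2+c_v)}$, Young's inequality yields $W\simeq H$. Finally, $A_t\simeq Nw^2\lesssim(F^2+A^2)/N$, and $w^2\le CA_t/A$ by \eqref{w2} and \eqref{At}. These give the last two estimates.
\end{proof}

The next lemma provides the smallness needed in Section 4.

\begin{lemma}\label{noconc}
Let $x_0\in(0,M]$ and $\delta>0$. There are an interval $I\ni x_0$, relatively open in $(0,M]$, and a time $t_1<T$ such that
\begin{equation}\label{small}
\int_I|q(t,y)|\,dy\le\delta\sqrt{A(t,x)}\qquad\text{for all }x\in I,\ t\in[t_1,T).
\end{equation}
\end{lemma}

\begin{proof}
Let $A^*(x)=\lim_{t\uparrow T}A(t,x)$. Suppose first that $A^*(x_0)=\infty$. By continuity in $x$ and monotonicity in $t$, the function $A$ exceeds any given number on a set of the form $[t_1,T)\times I$. So \eqref{small} follows from \eqref{tv}.

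Assume from now on that $A^*(x_0)<\infty$. Constants in this proof may depend on $x_0$ and $A^*(x_0)$. Put $\omega=r^{-2}$, and extend $q,\Sigma,k,\omega,f,A$ evenly across $x=M$. The Neumann condition ensures that \eqref{q} and \eqref{Kato} still hold. Translate $x_0$ to $0$. On a fixed neighborhood of this point, the preceding estimates give
\begin{gather}
C^{-1}\le\omega\le C,\qquad|\omega_x|\le C,\qquad \frac1{CN}\le k\le C,\qquad A_t\le C(q\Sigma+A),\label{n1}\\
\sup_t\int|q|\,dx+\sup_x\int_0^T\big(|\Sigma|+|f|\big)dt+\int_0^T\Sigma^2(t,0)\,dt\le C .\label{n2}
\end{gather}
The last integral is finite because $W\simeq AN$ and $A^*$ is finite at this particle.

By \eqref{Kato}, $\mathfrak m=|q|_t-(\omega|\Sigma|_x)_x$ is a Radon measure with $\mathfrak m\le|f|$. For Lipschitz $\varphi$ with compact support in $x$, and $0\le s<t<T$,
\begin{equation}\label{test}
\Big[\int\varphi|q|\,dx\Big]_s^t=\int_s^t\!\!\int\big(k|\Sigma|\varphi_t-\omega\varphi_x|\Sigma|_x\big)\,dxd\tau+\iint_{s<\tau<t}\varphi\,d\mathfrak m .
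\end{equation}
Take for $\varphi$ a fixed smooth cut-off in $x$, integrate by parts and use \eqref{n2}. It follows that $|\mathfrak m|$ has finite mass on $(0,T)\times J$, where $J$ is a smaller neighborhood of $0$. For an open interval $\cT\subset(0,T)$ we define
\[
e(\cT)=\|\Sigma(\cdot,0)\|_{L^2(\cT)}+|\mathfrak m|(\cT\times J)+\int_\cT\!\int_J|f|\,dxdt .
\]
Then $e((s,T))\to0$ as $s\uparrow T$. Also, $\sum_ie(\cT_i)^2\le C$ for any family of intervals that covers each time at most twice. Below, $d>0$ is small and the constants do not depend on it.

\medskip
\emph{Step 1. The variation near the particle is controlled by the later stress on it.} We claim that, if $0<\ell\le1$ and $s+\ell d^2\le T$, then
\begin{equation}\label{s1}
\int_{-d}^d|q(s,x)|\,dx\le C_\ell\,e\big((s,s+\ell d^2)\big).
\end{equation}
To see this, take
\[
\varphi=d^{-p}\big(R(\tau)-|x|\big)_+^p,\qquad R(\tau)=2d\Big(1-\frac{\tau-s}{\ell d^2}\Big).
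\]
For $x\ne0$,
\[
k\varphi_t+(\omega\varphi_x)_x\ge p\,d^{-p}(R-|x|)_+^{p-2}\Big((p-1)\omega-\frac{4k}\ell-2d|\omega_x|\Big)\ge0,
\]
provided $p=p(\ell)>2$ is large. At $x=0$ the jump of $\omega\varphi_x$ is bounded by $C_\ell/d$. Moreover, $\varphi(s,\cdot)\ge1$ on $(-d,d)$, and $\varphi\to0$ uniformly as $\tau\uparrow s+\ell d^2$. So \eqref{test} bounds the left side of \eqref{s1} by
\[
\frac{C_\ell}d\int_s^{s+\ell d^2}|\Sigma(\tau,0)|\,d\tau+2^p\,|\mathfrak m|\big((s,s+\ell d^2)\times J\big).
\]
The Cauchy--Schwarz inequality gives \eqref{s1}.

\medskip
\emph{Step 2. The stress on neighboring particles.} Let $\cT=(s,t)$ with $t-s\le d^2$ and $t<T$, and put
\[
S(x)=\int_\cT\omega|\Sigma|\,d\tau,\qquad S^*=\sup_{|x|\le d}S(x),\qquad K(\cT)=e(\cT)+\sup_{\tau\in\cT}\int_{-d}^d|q|\,dx .
\]
Note that $K(\cT)\le C$. The choice $\varphi=(y-|x|)_+$ in \eqref{test}, with $0<y\le d$, gives
\begin{equation}\label{tent}
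\Big|S(y)+S(-y)-2S(0)-\Big[\int(y-|x|)_+|q|\,dx\Big]_s^t\Big|\le Cd\big(e(\cT)+S^*\big).
\end{equation}
Here $S\ge0$ and $S(0)\le Cd\,e(\cT)$. For small $d$ we conclude that
\begin{equation}\label{s2}
S^*\le Cd\,K(\cT).
\end{equation}

\medskip
\emph{Step 3. The neighboring particles stay cool on average.} Let $\chi$ be a cut-off supported in $(-d,d)$ and equal to one on $(-d/2,d/2)$, with $0\le\chi\le1$ and $|\chi'|\le C/d$. Let $z$ be the primitive of $q$ in $x$ for which $\int\chi z\,dx=0$. Then $|z|\le K(\cT)$ on $\cT\times(-d,d)$. By \eqref{q}, $z_t$ differs from $\omega\Sigma_x+\int_0^xf\,dy$ by a function of time. Hence
\[
\frac12\frac d{dt}\int\chi z^2dx+\int\chi\omega\,q\Sigma\,dx=-\int(\chi\omega)_x\,z\Sigma\,dx+\int\chi z\int_0^xf\,dy\,dx .
\]
Using \eqref{s2}, we obtain
\begin{equation}\label{heat}
\int_\cT\int_{-d/2}^{d/2}q\Sigma\,dxd\tau\le Cd\,K(\cT)^2 .
\end{equation}
By monotone convergence this also holds when $t=T$.

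Divide $(0,T)$ into equal intervals $\cT_i$ of length between $d^2/2$ and $d^2$. For all but the last one, \eqref{s1} with $\ell=\frac12$ gives $K(\cT_i)\le Ce(\cT_i')$, where $\cT_i'$ is the open interval spanned by $\cT_i$ and $\cT_{i+1}$. Therefore $\sum_iK(\cT_i)^2\le C$. We sum \eqref{heat}, apply Gronwall's inequality to the last estimate in \eqref{n1}, and rename $d/2$ as $d$. The result is
\begin{equation}\label{s3}
\int_{-d}^dA^*(x)\,dx\le Cd\qquad\text{for all small }d .
\end{equation}

\medskip
\emph{Step 4. Conclusion.} By \eqref{s3}, the points $y\in(d/2,d)$ with $A^*(y)+A^*(-y)\le C$ form a set of measure at least $d/4$, if $C$ is large enough. At such points $\pm y$ we have $|\Sigma|\le C|q|$ for all times, by \eqref{n1}.

Let $s=T-\ell d^2<t<T$. Since $\int_s^t\int|q|\,dxd\tau\le C\ell d^2$, one of these points satisfies $S(y)+S(-y)\le C\ell d$. Insert it into \eqref{tent}, divide by $d$, and use \eqref{s1} and \eqref{s2}:
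\[
\int_{-d/4}^{d/4}|q(t,x)|\,dx\le C\ell+Cd+C_\ell\,e\big((T-\ell d^2,T)\big).
\]
Here $C$ does not depend on $\ell$. Choosing first $\ell$ and then $d$, we make the right side as small as we like. Since $A\ge C^{-1}$, this proves \eqref{small}.
\end{proof}

\section{Weighted estimate of the stress}

Fix $j=1-\frac1n$ and $\varepsilon=\frac1{6n}$, and set
\[
X(t)=\int_0^t\!\!\int_0^Mx^{-j}r^{-2}\Sigma_x^2\,dxds,\qquad
Y(t)=\int_0^t\!\!\int_0^Mx^{-j-\varepsilon}\frac{F^4}{NW}\,dxds .
\]
Both are finite for $t<T$ by \eqref{zero}. Since $r$ increases with $x$, we have $r^{-1}|\Sigma|\le\int_0^xr^{-1}|\Sigma_x|\,dy$. Hardy's inequality therefore gives
\begin{equation}\label{Hardy}
\int_0^Mx^{-j}r^{-2}F^2dx\le\frac4{(1+j)^2}\int_0^Mx^{-j}r^{-2}\Sigma_x^2\,dx .
\end{equation}
We first bound $X$ in terms of $Y$.

\begin{lemma}\label{XY}
For $0\le t<T$ we have $X(t)\le C+CY(t)$.
\end{lemma}

\begin{proof}
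Multiplying \eqref{q} by $x^{-j}\Sigma$, we get
\begin{equation}\label{en}
\frac12\frac d{dt}\int_0^Mx^{-j}k\Sigma^2dx+\int_0^Mx^{-j}r^{-2}\big(\Sigma_x^2-jF\Sigma_x\big)dx=\int_0^Mx^{-j}\Big(f\Sigma-\frac12k_t\Sigma^2\Big)dx .
\end{equation}
By \eqref{Hardy}, the second integral is at least $\frac{1-j}{1+j}X'(t)$. By \eqref{f1}, \eqref{qF} and \eqref{c1},
\[
|f\Sigma|+|k_t|\Sigma^2\lesssim\frac{F^2}N\cR+\frac{A|F|}N\cR+|F||w| .
\]
Since $A\le CN$ and $Nw^2\simeq A_t$, Cauchy's inequality gives
\[
\frac{A|F|}N\,\frac{A_t}A\lesssim\frac{F^2}N\cR+A_t,\qquad
\frac{A|F|}N|b|\lesssim\frac{F^2}N+Ab^2,\qquad
|F||w|\lesssim\frac{F^2}N+A_t .
\]
Put $L=A_t+Ab^2+(P-Q)^2/N$. By \eqref{defs} and \eqref{c2} we obtain
\begin{equation}\label{rhs}
\frac{F^2}N\lesssim L,\qquad |f\Sigma|+|k_t|\Sigma^2\lesssim\frac{F^4}{NW}+L .
\end{equation}
Finally, $\int_0^tL\,ds\lesssim A$ and $j+\varepsilon<1$. So \eqref{c1} shows that the space-time integral of $x^{-j-\varepsilon}L$ is bounded. Integration of \eqref{en} in time completes the proof.
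\end{proof}

Conversely, $Y$ is bounded by an arbitrarily small multiple of $X$.

\begin{lemma}\label{YX}
For every $\eta>0$ there is $C_\eta$ such that $Y(t)\le\eta X(t)+C_\eta$ for $0\le t<T$.
\end{lemma}

\begin{proof}
Since $W_t=F^2$,
\[
\Big(\frac{W_x^2}W\Big)_t=4F_x\frac{FW_x}W-\Big(\frac{FW_x}W\Big)^2\le8F_x^2-\frac12\Big(\frac{FW_x}W\Big)^2 .
\]
Define $\Gamma=|F|+x|F_x|+x|FW_x|/W$. As $W_x(0,x)=0$ and $xF_x=\Sigma_x-F$, we have for every $x$
\begin{equation}\label{Gam}
\int_0^t\Gamma^2ds\le C\int_0^t\big(F^2+\Sigma_x^2\big)ds,\qquad
\frac{|F|^3}W+x\Big|\Big(\frac{F^3}W\Big)_x\Big|\le3\,\frac{F^2}W\,\Gamma .
\end{equation}
By \eqref{qF}, $F^4/(NW)\simeq xqF^3/W$. We will write $q$ as a derivative and integrate by parts. No derivative of $v$ or $\theta$ appears in this process.

\medskip
\emph{Near the center.} Let $a>0$ be small. Let $\chi_0$ be a cut-off equal to one on $[0,a]$ and supported in $[0,2a]$, with $0\le\chi_0\le1$ and $|x\chi_0'|\le C$. Put $z=-\int_x^Mq\,dy$. By \eqref{tv} and \eqref{c2}, $|z|/W\lesssim(NW)^{-1/2}$. Hence
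\begin{align}
\int_0^t\!\!\int\chi_0x^{-j-\varepsilon}\frac{F^4}{NW}
&\le C\int_0^t\!\!\int\chi_0x^{1-j-2\varepsilon}z_x\frac{F^3}W
\le C\int_0^t\!\!\int_0^{2a}x^{-j-3\varepsilon}\frac{F^2}{\sqrt{NW}}\,\Gamma\notag\\
&\le CY^{1/2}\Big(\int_0^t\!\!\int_0^{2a}x^{-j-5\varepsilon}\big(F^2+\Sigma_x^2\big)\Big)^{1/2}
\le Ca^{\frac1{2n}}\sqrt{XY}.\label{y1}
\end{align}
In the last step we used \eqref{Hardy} and $x^{-5\varepsilon}\le Cx^{1/n}r^{-2}$. The constant $C$ does not depend on $a$.

\medskip
\emph{Away from the center.} Let $\delta>0$. By Lemma \ref{noconc} and compactness, $[a,M]$ is covered by finitely many relatively open subintervals $I_i$ on which \eqref{small} holds with a common $t_1$. Write $1-\chi_0=\sum_{i\ge1}\chi_i$, where $\chi_i\ge0$ is smooth and supported in $I_i$. Let $z_i$ be the primitive of $q$ that vanishes at the right endpoint of $I_i$. Then $\chi_iz_i$ vanishes at both endpoints of $I_i$. For $s\geq t_1$, \eqref{small} and \eqref{c2} give $|z_i|/W\le C_a\delta(NW)^{-1/2}$ on $I_i$. So for $t\ge t_1$,
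\begin{align}
\int_{t_1}^t\!\int(1-\chi_0)x^{-j-\varepsilon}\frac{F^4}{NW}
&\le C_a\sum_i\int_{t_1}^t\!\int\chi_i(z_i)_x\frac{F^3}W\notag\\
&\le C_a\delta\sum_i\int_{t_1}^t\!\int\frac{F^2}{\sqrt{NW}}\big(\chi_i\Gamma+|\chi_i'||F|\big)\notag\\
&\le C_a\delta\sqrt{XY}+C_{a,\delta}\Big(Y\sup_{[a,M]}W(t,\cdot)\Big)^{1/2}.\label{y2}
\end{align}

It remains to estimate the supremum. By \eqref{c1}, for large $\lambda$ every point of $[a,M]$ is within distance $C/\lambda$ of a point of $[a,M]$ where $A(t,\cdot)\le\lambda$. At that point $W\le C_{a,\lambda}$. Since $|(\sqrt W)_x|^2\le\int_0^tF_x^2\,ds$, it follows that
\begin{equation}\label{y3}
\sup_{[a,M]}W(t,\cdot)\le C_{a,\lambda}+C_a\lambda^{-1}X(t).
\end{equation}
Combining \eqref{y1}--\eqref{y3}, we arrive at
\[
Y\le Y(t_1)+\big(Ca^{\frac1{2n}}+C_a\delta+C_{a,\delta}\lambda^{-1/2}\big)\sqrt{XY}+C_{a,\delta,\lambda}\sqrt Y .
\]
Choose $a$, $\delta$ and $\lambda$ in this order, and apply Cauchy's inequality.
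\end{proof}

Lemmas \ref{XY} and \ref{YX} show that $X$ is bounded on $[0,T)$. Put $h=1+\sqrt{X'}$. The Cauchy--Schwarz inequality gives $|\Sigma|\le rx^{(1+j)/2}h$, and we obtain the following result.

\begin{corollary}\label{Gdecay}
There is $h\in L^2(0,T)$, $h\ge1$, such that $|G(t,x)|\lesssim x^{\frac1{2n}}h(t)$.
\end{corollary}

\section{Pointwise bounds of $v(t,x)$ and $\theta(t,x)$}

We now remove the loss $x^{-\epsilon}$.

\begin{lemma}\label{final}
On $[0,T)\times[0,M]$ we have
\[
C^{-1}\le v\le C,\qquad C^{-1}\le\theta\le C,\qquad|b|+|w|\le Ch(t).
\]
\end{lemma}

\begin{proof}
Let
\[
\bar P=\frac{\int_0^xPv\,dy}{\int_0^xv\,dy}=\frac1{x\bar v}\int_0^xAv^{1-\gamma}dy
\]
be the mean pressure in the enclosed ball. Since $|b|\lesssim1$,
\[
0\le Q-\bar P=\frac{n(\gamma-1)}{2r^n}\int_0^xu^2dy\lesssim x^{2/n}.
\]
So Corollary \ref{Gdecay} gives $|\nu w-P+\bar P|\lesssim x^{1/(2n)}h$. Recall that $\nu^{-1}+P^{-1}\lesssim1$, while $P/\nu\le C$ holds with no loss. With $\kappa=\frac1{4n}$, we deduce from this and \eqref{At} that
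\begin{equation}\label{p1}
|w|\le C\Big|1-\frac{\bar P}P\Big|+Cx^\kappa h,\qquad
0\le\frac{A_t}A\le C\Big|1-\frac{\bar P}P\Big|^2+Cx^\kappa h^2 .
\end{equation}

By \eqref{g2}, $v^{1-\gamma}(t,y)\le C(x/y)^{1/2}v^{1-\gamma}(t,x)$ for $y<x$. Together with \eqref{g1}, this yields
\[
\frac{\bar P}P\le C\,\frac{\|A(t)\|_{L^\infty(0,M)}}A .
\]
Then \eqref{p1} gives $(A^2)_t\le Ch^2\|A(t)\|_{L^\infty(0,M)}^2$. By Gronwall's inequality,
\begin{equation}\label{p2}
A\le C,\qquad\bar P/P\le C .
\end{equation}

Next define
\[
Z(t)=\sup_{0<x\le M}x^{-\kappa}\big|\log P(t,x)-\log P(t,0)\big| .
\]
This is locally bounded on $[0,T)$, because $P$ is Lipschitz in $r$ there. Since $\bar P$ is an average of $P$ over $[0,x]$, we have $|\log(\bar P/P)|\le2Zx^\kappa$. With \eqref{p2}, this implies $|1-\bar P/P|\le C\min\{1,Zx^\kappa\}$. Hence \eqref{p1} and \eqref{g1} give
\[
|w|+|b(t,x)-b(t,0)|\le C(Z+h)x^\kappa,\qquad\frac{A_t}A\le C(Z+h^2)x^\kappa .
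\]
Because $(\log P)_t=A_t/A-\gamma(nb+w)$, we obtain
\[
Z(t)\le Z(0)+C\int_0^t(Z+h^2)\,ds .
\]
Thus $Z\le C$. As $b(t,M)=0$, it follows that $|b|+|w|\le Ch$. The bounds on $v$ now follow from $(\log v)_t=nb+w$, and those on $\theta=Av^{1-\gamma}$ from \eqref{w2} and \eqref{p2}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} for $\Omega=B_1$]
Since $|\nabla\bu|\le C(|b|+|w|)$, Lemma \ref{final} contradicts \eqref{crit}. Hence $T=\infty$. The pointwise bounds hold for any classical solution on a compact time interval. The last estimate in \eqref{w2} does not depend on the length of the time interval, so it gives \eqref{strain}.
\end{proof}

\section{The whole space}

Let now $\Omega=\mathbb{R}^n$ with $n\ge3$, and assume again that $T<\infty$. Lemmas \ref{local}--\ref{geo} were proved for both domains. We supply the estimates for $x\ge1$ that replace the boundary condition.

The relative entropy $\mathcal E=\frac12u^2+c_v(\theta-1-\log\theta)+v-1-\log v$ satisfies
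\[
\mathcal E_t+c_v\frac{A_t}A=\big(r^{n-1}u\,(\nu w-P+1)\big)_x .
\]
On $[0,t]$ with $t<T$, the functions $u$, $w$ and $P-1$ belong to $L^2(dx\,ds)$. So the time integral of the flux tends to zero along a sequence $x\to\infty$. Writing $D(x)=\lim_{t\uparrow T}\log\big(A(t,x)/A(0,x)\big)$, we obtain
\begin{equation}\label{re}
\sup_{t<T}\int_0^\infty\mathcal E\,dx+\int_0^\infty D\,dx\le C .
\end{equation}

\begin{lemma}\label{far}
For $x\ge1$,
\begin{gather}
\|b(\cdot,x)\|_{L^2(0,T)}+|Q-1|\le Cx^{-1/2},\qquad C^{-1}\le v\le C,\qquad\frac{(P-Q)^2}N\le C\Big(\mathcal E+\frac1x\Big),\label{w1}\\
\int_x^\infty|q|\,dy\le Cx^{-2/5},\qquad|b|\le C .\label{w3}
\end{gather}
Moreover, \eqref{sim1}, \eqref{sim2}, \eqref{f1}, \eqref{f2}, \eqref{qF} and \eqref{c2} hold on $(0,\infty)$. The estimates \eqref{tv} and \eqref{c1} hold on bounded intervals, and Lemma \ref{noconc} holds for every $x_0>0$.
\end{lemma}

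\begin{proof}
Since $w^2\le CA_t/A$, we have $\|w(\cdot,x)\|_{L^2(0,T)}\le C\sqrt D$. Also $b\to0$ at infinity. So \eqref{g1} and \eqref{re} give
\[
\|b(\cdot,x)\|_{L^2(0,T)}\le C\int_x^\infty\frac{\sqrt D}y\,dy\le Cx^{-1/2}.
\]
This bounds $\bar v$ and $v$ above and below for $x\ge1$. With Lemma \ref{geo} it gives \eqref{sim1}, and then \eqref{sim2}, \eqref{f1}, \eqref{f2} and \eqref{qF} follow as before.

Next,
\[
Q=\frac{\int_0^x\big(\theta+\frac{\gamma-1}2u^2\big)dy}{\int_0^xv\,dy},\qquad |\theta-1|+|v-1|\le C\big(\sqrt{\mathcal E}+\mathcal E\big).
\]
By \eqref{re}, both integrals equal $x+O(\sqrt x)$. The denominator is at least $x/C$, which proves the bound on $Q$. The last estimate in \eqref{w1} follows because $(P-1)^2/A\le C\mathcal E$ for $x\geq1$.

For $x\ge1$, \eqref{split} and \eqref{f1} now give
\[
|q(0)|+\int_0^T|f|\,dt\le\frac Cx\Big(|w(0)|+|P(0)-1|+D+\sqrt D+x^{-1/2}\Big).
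\]
The right side is integrable against $x^{2/5}dx$ on $(1,\infty)$. We may therefore use \eqref{tvpsi} both with $\psi=\min\{x,x_0\}$ and with $\psi=\min\{x,x^{2/5}\}$. Indeed, by \eqref{Sx} the boundary term at infinity is $O\big(x^{2/5}(|u_t|+|u|)\big)$. Its time integral tends to zero along a sequence, since $u_t,u\in L^2(dx\,ds)$.

The first choice of $\psi$ gives \eqref{tv} on bounded intervals. For the second, $\psi'r^{-2}$ is positive and decreasing, so the second term in \eqref{tvpsi} is nonnegative. This proves the first estimate in \eqref{w3}. The second follows from it and from $|g|\le Cx^{-1}(\mathcal E+x^{-1})^{1/2}$. The proofs of Corollary \ref{cor} and Lemma \ref{noconc} now apply without change.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} for $\Omega=\mathbb{R}^n$]
Define $X$ and $Y$ as in Section 4 with $M=\infty$, replacing $x^{-\varepsilon}$ by $\max\{1,x^{-\varepsilon}\}$. For $x\ge1$ we have $A\le C(1+\mathcal E)$ and $A-A(0)\le C(D+\mathcal E)$. So \eqref{rhs}, \eqref{re} and \eqref{w1} give
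\begin{equation}\label{w4}
\int_0^T\!\!\int_1^\infty x^{-j}\Big(L+\frac{F^2}N\Big)dxdt\le C .
\end{equation}
For $t<T$, $X(t)$ is finite by \eqref{Sx}. The functions $F$ and $N$ are bounded on $[0,t]$, so $Y(t)$ is finite by \eqref{w4}. Each boundary term at infinity that arises below is $x$ times a function in $L^1(dx\,ds)$, and hence vanishes along a sequence. With \eqref{w4}, the proof of Lemma \ref{XY} gives $X\le C+CY$.

In the proof of Lemma \ref{YX} we add a cut-off $\chi_\infty$, equal to one on $[2/a,\infty)$ and supported in $[1/a,\infty)$, with $|x\chi_\infty'|\le C$. Take $z=-\int_x^\infty q\,dy$. By \eqref{w3} and $n\ge3$, we have $x^{1/n}|z|\le Ca^{1/15}$ on the support of $\chi_\infty$. The computation \eqref{y1} then gives
\[
\int_0^t\!\!\int\chi_\infty x^{-j}\frac{F^4}{NW}\le C\int_0^t\!\!\int_{1/a}^\infty x^{-j}|z|\frac{F^2}{\sqrt{NW}}\,\Gamma\le Ca^{1/15}\sqrt{XY}.
\]
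The center is treated by \eqref{y1}, and the compact interval $[a,2/a]$ by \eqref{y2} and \eqref{y3}. Hence $X$ is bounded on $[0,T)$.

Put $\zeta=x^{1/n}$, so that $d\zeta=\frac1nx^{-j}dx$. The bound on $X$ and \eqref{Hardy} give
\[
\int_0^T\!\!\int_1^\infty F_\zeta^2\,d\zeta dt\le C .
\]
At each time, \eqref{re} shows that every unit $\zeta$-interval in $[1,\infty)$ contains a point where $A\le C$, and hence $W\le C$. Since $|(\sqrt W)_\zeta|^2\le\int_0^tF_\zeta^2\,ds$, we conclude that $W\le C$ for $x\ge1$. Thus $A$, $N$ and $\theta$ are bounded above and below there.

Now \eqref{w4} shows that $F\in L^2\big(0,T;H^1_\zeta(1,\infty)\big)$. By Sobolev's inequality and $|w|\le C(1+|F|)$, the function $\sup_{x\ge1}(|b|+|w|)$ belongs to $L^2(0,T)$.

On $0\le x\le1$, Corollary \ref{Gdecay} and Lemma \ref{final} apply with $M$ replaced by $1$, using $|b(t,1)|\le C$ in place of the boundary condition. This contradicts \eqref{crit}. So $T=\infty$, and the remaining assertions follow as in the ball.
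\end{proof}

\begin{thebibliography}{99}\small

\bibitem{Br} S. I. Braginskii, Transport processes in a plasma, \emph{Reviews of Plasma Physics} 1 (1965), 205--311.

\bibitem{BCG} T. Buckmaster, G. Cao-Labora and J. G\'omez-Serrano, Smooth imploding solutions for 3D compressible fluids, \emph{Forum Math. Pi} 13 (2025).

\bibitem{CC} S. Chapman and T. G. Cowling, \emph{The Mathematical Theory of Non-Uniform Gases}, 3rd ed., Cambridge University Press, 1970.

\bibitem{CHZ} G.-Q. Chen, Y. Huang and S. Zhu, Global spherically symmetric solutions of the multidimensional full compressible Navier--Stokes equations with large data, arXiv:2208.05094.

\bibitem{CLZ} G.-Q. Chen, L. Liu and S. Zhu, Development of implosions of solutions to the three-dimensional degenerate compressible Navier--Stokes equations, arXiv:2603.10141.

\bibitem{CZZ} G.-Q. Chen, J. Zhang and S. Zhu, Global regular solutions of the degenerate compressible Navier--Stokes equations with large initial data of spherical symmetry, arXiv:2512.18545.

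\bibitem{DH} C. M. Dafermos and L. Hsiao, Adiabatic shearing of incompressible fluids with temperature-dependent viscosity, \emph{Quart. Appl. Math.} 41 (1983), 45--58.

\bibitem{DHP} R. Denk, M. Hieber and J. Pr\"uss, Optimal $L^p$-$L^q$-estimates for parabolic boundary value problems with inhomogeneous data, \emph{Math. Z.} 257 (2007), 193--224.

\bibitem{FHL} J. Fan, X. Huang and M. Lei, Global regularity for 3D compressible Navier--Stokes equations with arbitrarily large radial data: removing the upper bound on the BD viscosity exponent, arXiv:2612.38985.

\bibitem{GH1} Y. Gu and X. Huang, Global spherically symmetric classical solutions for arbitrary large initial data of the multi-dimensional non-isentropic compressible Navier--Stokes equations, arXiv:2512.24799.

\bibitem{GH2} Y. Gu and X. Huang, Implosion for the three-dimensional full compressible Navier--Stokes equations, arXiv:2612.07259.

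\bibitem{Ho} D. Hoff, Global solutions of the Navier--Stokes equations for multidimensional compressible flow with discontinuous initial data, \emph{J. Differential Equations} 120 (1995), 215--254.

\bibitem{HJ} D. Hoff and H. K. Jenssen, Symmetric nonbarotropic flows with large data and forces, \emph{Arch. Ration. Mech. Anal.} 173 (2004), 297--343.

\bibitem{HM} X. Huang and W. Meng, Global classical solutions for arbitrarily large radial data of the compressible Navier--Stokes equations with optimal Bresch--Desjardins viscosities, arXiv:2612.21301.

\bibitem{Ji} S. Jiang, Global spherically symmetric solutions to the equations of a viscous polytropic ideal gas in an exterior domain, \emph{Comm. Math. Phys.} 178 (1996), 339--374.

\bibitem{Ka} T. Kato, Schr\"odinger operators with singular potentials, \emph{Israel J. Math.} 13 (1972), 135--148.

\bibitem{KS} A. V. Kazhikhov and V. V. Shelukhin, Unique global solution with respect to time of initial-boundary value problems for one-dimensional equations of a viscous gas, \emph{J. Appl. Math. Mech.} 41 (1977), 273--282.

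\bibitem{Li} J. Li, Global well-posedness of non-heat conductive compressible Navier--Stokes equations in 1D, arXiv:1908.00514.

\bibitem{LW} K. Li and Y. Wu, A sharp viscosity threshold for three-dimensional radial compressible flow with $H^3$ data, arXiv:2612.27118.

\bibitem{LWZ} Y. Liao, T. Wang and H. Zhao, Global spherical symmetric flows for a viscous radiative and reactive gas in an exterior domain with large initial data, arXiv:1801.07169.

\bibitem{LYZZ} H. Liu, T. Yang, H. Zhao and Q. Zou, One-dimensional compressible Navier--Stokes equations with temperature dependent transport coefficients and large data, \emph{SIAM J. Math. Anal.} 46 (2014), 2185--2228.

\bibitem{MRRS} F. Merle, P. Rapha\"el, I. Rodnianski and J. Szeftel, On the implosion of a compressible fluid II: Singularity formation, \emph{Ann. of Math.} 196 (2022), 779--889.

\bibitem{SWWZ} F. Shao, S. Wang, D. Wei and Z. Zhang, Blow-up of the 3-D compressible Navier--Stokes equations for monatomic gases, arXiv:2501.15701.

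\bibitem{So} V. A. Solonnikov, On boundary value problems for linear parabolic systems of differential equations of general form, \emph{Trudy Mat. Inst. Steklov.} 83 (1965), 3--163.

\bibitem{Ta} A. Tani, On the first initial-boundary value problem of compressible viscous fluid motion, \emph{Publ. Res. Inst. Math. Sci.} 13 (1977), 193--253.

\bibitem{Tz} A. E. Tzavaras, Shearing of materials exhibiting thermal softening or temperature dependent viscosity, \emph{Quart. Appl. Math.} 44 (1986), 1--12.

\bibitem{WW} L. Wan and T. Wang, Symmetric flows for compressible heat-conducting fluids with temperature dependent viscosity coefficients, arXiv:1702.07896.

\bibitem{WZh} H. Wang and R. Zhang, Initial and initial boundary value problems for the Navier--Stokes equations with temperature-dependent transport coefficients and large data, arXiv:2609.24435.

\bibitem{WZ} T. Wang and H. Zhao, One-dimensional compressible heat-conducting gas with temperature-dependent viscosity, arXiv:1505.05252.

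\bibitem{hot} Global strong solution to one-dimensional full compressible Navier--Stokes equations with temperature-dependent transport coefficients, preprint, arXiv:2612.30955.

\end{thebibliography}

\end{document}
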